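\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hf}{\mathit{HF}}
\newcommand{\hp}{\mathit{HP}}
\newcommand{\CZ}{\mathrm{CZ}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lk}{lk}

\title{L-spaces and annular braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The analogue of the Berge conjecture in $S^1\times S^2$ predicts which knots there have lens space surgeries. It was recently proved for knots of order at most five. We prove it for all knots of order six, and for all knots of width two in every order, where the width is an invariant of the homology class of the dual knot. Our proof removes the two fixed points of the monodromy, fibers what is left in a new way, and uses periodic Floer homology to control the shortest remaining orbits. The full conjecture remains open.
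\end{abstract}

\maketitle

\section{Introduction}

A knot $K\subset S^1\times S^2$ has \emph{order} $n\geq 0$ if it represents $n$ times a generator of first homology. It is \emph{doubly primitive} if it lies on a genus-2 Heegaard surface and meets a compressing disk on each side exactly once. Surgery along the surface framing then produces a lens space. This surgery is \emph{longitudinal}, meaning that its slope has distance one from the meridian. We study the following conjecture of Greene \cite[Conjecture~1.9]{greene}; see also Baker--Buck--Lecuona \cite{bbl}.

\begin{conjecture}\label{conj:berge}
Every knot in $S^1\times S^2$ with a longitudinal lens space surgery is doubly primitive.
\end{conjecture}

This is known for non-hyperbolic knots \cite{bbl}, for knots of tunnel number one by Li--Moriah--Pinsky \cite{lmp}, and for duals of simple knots by Greene--Liang--Luecke \cite{gll}. Each of these results assumes something about the exterior of $K$. Under a purely homological hypothesis, the best result is the recent theorem of Baldwin--Sivek \cite{bs-spherical} that the conjecture holds in orders $n\leq5$.

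Baldwin and Sivek work with \emph{L-space knots}, meaning knots on which some surgery is a Heegaard Floer L-space. Such a knot is the closure of a spherical braid, and they show that if it is hyperbolic then its pseudo-Anosov monodromy has exactly two fixed points. These points sweep out two closed orbits in the exterior of $K$, whose homology classes differ by $\pm k$ meridians for a unique integer $0\leq k\leq n/2$. We call $k$ the \emph{width} of $K$. It can be read off from the Turaev torsion, and is thereby defined for non-hyperbolic L-space knots as well. If $K$ has a longitudinal lens space surgery, then its width depends only on the lens space and the homology class of the dual knot.

Knots of order at most five have width at most two. Our main result removes the bound on the order:

\begin{theorem}\label{thm:main}
Let $K\subset S^1\times S^2$ be a knot with a longitudinal lens space surgery. If $K$ has width at most two, or order at most six, then $K$ is doubly primitive.
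\end{theorem}

We stress that this falls short of Conjecture~\ref{conj:berge}, which we leave open for hyperbolic knots of width at least three.

Theorem~\ref{thm:main} rests on two results about arbitrary L-space knots. Let $A=S^1\times[0,1]$, and view $S^1\times S^2$ as $A\times S^1$ with the circle $\{p\}\times S^1$ collapsed for each $p\in\partial A$. A braid $b$ in the annulus $A$ then closes up to a link $K_b\subset S^1\times S^2$, whose order is the total winding number of $b$ around $A$. The first result explains the word ``width'':

\begin{theorem}\label{thm:annular}
A hyperbolic L-space knot in $S^1\times S^2$ of width $k$ is equivalent to $K_b$ for an annular braid $b$ on $k$ strands. Moreover $k\geq2$.
\end{theorem}

The annular braid group on two strands is generated by a half twist $\sigma$ and by the braid $\rho$ that carries both points halfway around $A$. The second result says which such braids can occur:

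\begin{theorem}\label{thm:width-two}
A hyperbolic L-space knot in $S^1\times S^2$ of order $n$ and width two is equivalent to $K_b$, where either
\begin{enumerate}
\item $n$ is odd and $b=\rho^n\sigma^a$ for some even $a\neq0$; or
\item $n=2q+s$ with $q,s\geq2$, and $b=\rho^{2q}(\rho\sigma)^s\sigma^{a-1}$ for some even $a$ with $2\leq a\leq 2q+2$.
\end{enumerate}
\end{theorem}

The first family consists of twisted torus knots. The second has only finitely many members in each order, and we will see that their exteriors are distinguished by their torsions.

Our starting point is an idea from Baldwin--Sivek's work on knot traces \cite{bs-traces}. Building on Ni \cite{ni-fixed} and Ghiggini--Spano \cite{ghiggini-spano}, they use Floer homology to show that a monodromy has as few fixed points as possible. The fixed points are then canonical, and removing their orbits yields a canonical manifold.

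Here we remove both orbits, and are left with a knot in $T^2\times I$ whose monodromy is an annulus map with \emph{no} fixed points. Theorems of Franks and Fried show that its suspension flow is transverse to a second fibration, whose fiber has only $k$ punctures. This gives Theorem~\ref{thm:annular}. When $k=2$, a Burau matrix for the second fibration counts the shortest periodic orbits of the first. Floer homology bounds the signed count of these orbits, and the difficulty is that they might cancel in pairs. They really do cancel in family (1). In all other cases we rule out the relevant cancellations by an index computation in periodic Floer homology, and Theorem~\ref{thm:width-two} follows.

\subsection{Small orders}
For $n\leq5$, Theorem~\ref{thm:width-two} recovers the classification in \cite{bs-spherical} without the train track analysis of Farber--Reinoso--Wang \cite{frw}. In the next order we obtain the following.

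\begin{corollary}\label{cor:six}
No hyperbolic knot of order six in $S^1\times S^2$ has a longitudinal lens space surgery. If a knot in a lens space $L$ with $|H_1(L)|<49$ has a longitudinal $S^1\times S^2$ surgery, then it is a simple knot.
\end{corollary}

The second statement was previously known for $|H_1(L)|<36$ \cite[Theorem~1.2]{bs-spherical}.

\subsection{Questions}
Theorem~\ref{thm:width-two} gives only a necessary condition, which suggests the following.

\begin{question}
Is every knot in family (2) an L-space knot?
\end{question}

In width three, the invariant foliations can have a singularity away from the punctures and the fixed points. This adds a term to our index formula and leaves room for cancellation.

\begin{question}
Does Conjecture~\ref{conj:berge} hold in width three, starting with order seven?
\end{question}

\subsection{Conventions}
Floer homology has coefficients in $\Z/2\Z$. Two knots are \emph{equivalent} if a homeomorphism, possibly orientation-reversing, takes one to the other. We write first homology multiplicatively.

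\subsection{Organization}
In \S\ref{sec:annular} we prove Theorem~\ref{thm:annular}. In \S\ref{sec:orbits} we count short orbits in width two, and in \S\ref{sec:pfh} we show that they do not cancel and deduce Theorem~\ref{thm:width-two}. In \S\ref{sec:lens} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:six}.

\section{Fixed points and annular braids}\label{sec:annular}

This section is devoted to Theorem~\ref{thm:annular}. We first collect the facts we need about L-space knots.

\subsection{L-space knots and torsion}
Let $K\subset S^1\times S^2$ be an L-space knot of order $n\geq2$, with exterior $E$ and meridian $\mu$. By \cite{ni-vafaee,bbl,rr}, as assembled in \cite[Proposition~2.1]{bs-spherical}, $K$ is the closure of a spherical $n$-braid and every non-meridional filling of $E$ is an L-space. Thus $E$ fibers over the circle, with fiber an $n$-holed sphere $P$ whose boundary components are cyclically permuted by the monodromy $\varphi$. We have
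\[ H_1(E)\cong\Z\oplus\Z/n\Z, \]
with torsion subgroup generated by $\mu$. The \emph{degree} of a class is its intersection number with $P$.

If $f$ is a homeomorphism of a compact surface, then each fixed point $p$ of $f^j$ traces out a loop $\gamma_p$ in the mapping torus of $f$. The twisted Lefschetz number
\[ \Lambda(f^j)=\sum_p \ind(p)\,[\gamma_p] \]
lies in the group ring of the first homology of the mapping torus. It is an isotopy invariant, and it is computed by the Hopf trace formula with twisted coefficients. The Turaev torsion of $E$ is the associated zeta function \cite{fried-identities},
\begin{equation}\label{eq:zeta}
\tau(K)=\exp\sum_{j\geq1}\frac{\Lambda(\varphi^j)}{j}.
\end{equation}

\begin{proposition}\label{prop:torsion}
The series $\tau(K)$ is a sum of distinct elements of $H_1(E)$. For $0\leq d<n$, exactly $d+1$ of them have degree $d$.
\end{proposition}

\begin{proof}
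Since $E$ has more than one L-space filling, each coefficient of its torsion is $0$ or $1$ by Rasmussen--Rasmussen \cite[Proposition~2.1]{rr}. For $0<j<n$ the map $\varphi^j$ preserves no boundary component of $P$, so its ordinary Lefschetz number is $\chi(S^2)=2$. Sending each class of degree $d$ to $t^d$ therefore takes $\tau(K)$ to $(1-t)^{-2}$ modulo $t^n$.
\end{proof}

\begin{definition}
Let $N$ and $S$ be the two terms of $\tau(K)$ of degree one. The \emph{width} of $K$ is the integer $0\leq k\leq n/2$ such that $N/S=\mu^{\pm k}$. The \emph{reduced torsion} of $K$ is
\[ \bar\tau(K)=(1-N)(1-S)\,\tau(K). \]
A class in $H_1(E)$ is \emph{polar} if it equals $N^iS^j$ for some $i,j\geq0$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.5]{bs-spherical}}]\label{thm:two}
If $K$ is hyperbolic, then the pseudo-Anosov representative of $\varphi$ has exactly two fixed points.
\end{theorem}

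A fixed point of a pseudo-Anosov map has index at most one, with equality precisely when its prongs are rotated nontrivially. The two indices here sum to $2$, so both equal one. By \eqref{eq:zeta}, the corresponding closed orbits represent $N$ and $S$, and we use the same letters for the orbits.

\subsection{Removing the fixed points}
Suppose now that $K$ is hyperbolic and $\varphi$ is pseudo-Anosov. View $\varphi$ as a map of the sphere with $n$ marked points, and blow up its two fixed points to their circles of directions. The result is an area-preserving homeomorphism $\bar\varphi$ of a closed annulus, isotopic to the identity. It has no fixed points, even on the boundary, because the prongs at $N$ and $S$ are rotated. Its mapping torus is $T^2\times I$, and $K$ is a closed orbit of the suspension flow.

\begin{lemma}\label{lem:rotation}
There is a class $u\in H^1(T^2\times I;\Z)$ such that $u$ and $\deg$ form a basis, $u(K)\leq n/2$, and
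\begin{equation}\label{eq:positive}
0<u(\delta)<\deg(\delta)
\end{equation}
for every closed orbit $\delta$ of the suspension flow of $\bar\varphi$.
\end{lemma}

\begin{proof}
We use Franks's version of the Poincar\'e--Birkhoff theorem \cite[\S2]{franks}: if a lift of an area-preserving homeomorphism of the closed annulus, isotopic to the identity, has one orbit of rotation number $\leq0$ and one of rotation number $\geq0$, then it has a fixed point. Applying this to every lift of $\bar\varphi$, we find a lift for which all periodic orbits have rotation number in $(0,1)$. This lift determines a class $u$, forming a basis with $\deg$, such that the rotation number of $\delta$ is $u(\delta)/\deg(\delta)$. Finally, we may replace $u$ by $\deg-u$ to arrange that $u(K)\leq n/2$.
\end{proof}

Let $X$ be the compact manifold obtained from $T^2\times I$ by also blowing up $K$. It is the exterior of $K\cup N\cup S$, and it carries the blown-up suspension flow. The following is a more precise form of Theorem~\ref{thm:annular}.

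\begin{proposition}\label{prop:annular}
The width of $K$ is $k=u(K)$, and $k\geq2$. The class $u$ is dual to a fibration of $X$ transverse to the flow, whose fiber $F$ is an annulus with $k$ holes and whose first return map $f$ is pseudo-Anosov. The knot $K$ is equivalent to $K_b$, where $b$ is an annular $k$-braid representing $f$.
\end{proposition}

\begin{proof}
By Fried's theorem \cite{fried-sections}, \cite[Expos\'e~14]{flp}, an integral class that is positive on every closed orbit of a pseudo-Anosov suspension flow, boundary orbits included, is dual to a cross section, and the return map to this section is pseudo-Anosov. By \eqref{eq:positive} this applies to $u$.

Since $u(\mu)=0$, the fiber $F$ meets the boundary torus at $K$ in $k=u(K)$ meridians. The fibration therefore extends over $T^2\times I$. Its fibers there are connected because $u$ is primitive, so they are annuli. A pair of pants has no pseudo-Anosov maps, so $k\geq2$.

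The core of the annulus generates the kernel of $u$, so it has degree $\pm1$. We can thus identify $T^2\times I$ with $A\times S^1$ so that the core of $A$ has degree one and the circles $\{p\}\times S^1$ have degree zero. For $p\in\partial A$ these circles are then the meridians of $N$ and $S$, whence $K=K_b$. The components of $\partial A$ are longitudes of $N$ and $S$, so the surface $F$ shows that $N/S=\mu^{\pm k}$. As $k\leq n/2$, it is the width.
\end{proof}

\section{Short orbits in width two}\label{sec:orbits}

In this section and the next, $K$ is a hyperbolic L-space knot of order $n$ and width two, and we keep the notation of Proposition~\ref{prop:annular}. Our aim here is to count the shortest closed orbits whose classes are not polar.

\subsection{A Burau matrix}
The two-strand braid group of the annulus is
\[ \langle\sigma,\rho\mid\rho^2\sigma=\sigma\rho^2\rangle, \]
and its quotient by $\rho^2$ is $\Z*\Z/2\Z$. The braids $\rho^{2q}\sigma^a$ and $\rho^{2q+1}$ are not pseudo-Anosov, so after conjugating we can write
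\begin{equation}\label{eq:normal}
b=\rho^{2q}\,(\rho\sigma^{a_1})(\rho\sigma^{a_2})\cdots(\rho\sigma^{a_s}),\qquad s\geq1,\quad a_i\neq0.
\end{equation}
Then $n=2q+s$. Since $K$ is connected, $s+\sum a_i$ is odd.

Draw the universal cover of $A$ as a horizontal strip, with the $N$ side at the bottom and degree increasing to the right. We take $\sigma$ and $\mu$ to be counterclockwise, and $\rho$ to move points to the right. The group $H_1(X)$ is freely generated by $\mu$ and by two classes on the boundary torus at $N$, namely the class $x$ of the bottom boundary of $A$ and the class $T$ of $\{p\}\times S^1$. The top boundary of $A$ represents $x\mu^{-2}$. In $H_1(E)$ we therefore have
\[ T=1,\qquad \mu^n=1,\qquad N=x,\qquad S=x\mu^{-2}. \]
Set
\[ [a]=\frac{1-(-\mu)^a}{1+\mu},\qquad M_a=\begin{pmatrix}0&x\\(-\mu)^a&[a](\mu+x)\end{pmatrix},\qquad B=x^qM_{a_1}\cdots M_{a_s}. \]

\begin{lemma}\label{lem:burau}
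For all $m\geq1$ we have $\Lambda(f^m)=-T^m\tr(B^m)$.
\end{lemma}

\begin{proof}
This is the usual relation between Burau matrices and Lefschetz numbers. Use twisted coefficients in the field $\Q(x,\mu)$. The two boundary circles at $K$ are acyclic, so we may compute homology relative to them. The surface $F$ retracts onto the union of these circles and two horizontal arcs $e_0,e_1$ joining them, where $\sigma$ is the half twist about $e_0$. Its twisted homology is thus concentrated in dimension one, with basis $e_0,e_1$.

Lift the arcs using vertical paths from the bottom boundary, so that the next arc to the right of $e_1$ is $xe_0$. The lifts of $\rho$ and $\sigma$ that fix the bottom boundary act by
\begin{align*}
\rho(e_0)&=e_1,&\rho(e_1)&=xe_0,\\
\sigma(e_0)&=-\mu e_0,&\sigma(e_1)&=e_1+(\mu+x)e_0.
\end{align*}
Hence $\rho^2$ acts as $x$ and $\rho\sigma^a$ acts as $M_a$. Now apply the Hopf trace formula.
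\end{proof}

Let $r$ be the number of positive $a_i$, and write
\begin{equation}\label{eq:Q}
Q(\nu)=\prod_{a_i>0}\big(1+\nu+\dots+\nu^{a_i-1}\big)\prod_{a_i<0}\big(1+\nu^{-1}+\dots+\nu^{a_i+1}\big)=\sum_jQ_j\nu^j.
\end{equation}
The entries of $M_a$ are polynomials in $x$, and at $x=0$ it is triangular with diagonal entries $0$ and $\mu[a]$. It follows that the entries of $B$ are divisible by $x^q$, and that
\begin{equation}\label{eq:trace}
\tr B=x^q\prod_i\mu[a_i]+O(x^{q+1})=x^q\mu^rQ(-\mu)+O(x^{q+1}).
\end{equation}
Also, $\det B$ is a monomial of degree $n$, up to sign.

\subsection{Counting orbits}
The traces above count orbits exactly, because the index of an orbit is determined by its class in $H_1(X)$. Schmalian--Sivek \cite{schmalian-sivek} and Guo \cite{guo} use orientations of invariant foliations in a related way for knots in $S^3$.

\begin{proposition}\label{prop:orbits}
We have $q\geq2$, and the following hold.
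\begin{enumerate}
\item $\bar\tau(K)=1-N^q\mu^rQ(-\mu)+(\text{terms of degree greater than }q)$.
\item Any closed orbit $\delta$ of degree at most $q$ whose class in $H_1(E)$ is not polar has $\deg(\delta)=q$ and $u(\delta)=1$.
\item If $N^q\mu^{r+j}$ is not polar, then exactly $Q_j$ closed orbits represent $Tx^q\mu^{r+j}\in H_1(X)$, and each has index $(-1)^{j+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:burau} and \eqref{eq:trace}, the flow on $X$ has a closed orbit with $u=1$ and degree $q$. So $q\geq2$ by \eqref{eq:positive}.

The torsion of $X$ is the zeta function of $f$, which is $\det(1-TB)$ by Lemma~\ref{lem:burau}. Filling in $N$ and $S$ divides it by $(1-N)(1-S)$. Thus $\bar\tau(K)$ is the image of $1-\tr B+\det B$, which gives (1).

Since $F$ is a four-holed sphere, the Euler--Poincar\'e formula forces the invariant foliations of $f$ to have one prong at each boundary component and no interior singularities. The unstable directions therefore form a line bundle over the interior of $X$, with an orientation character
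\[ \epsilon:H_1(X)\to\{\pm1\}. \]
An interior fixed point $p$ of $f^m$ is hyperbolic, with index $-\epsilon(\gamma_p)$. Fixed points on the boundary give polar classes if they lie at $N$ or $S$, and classes of degree at least $n>q$ if they lie at $K$.

Now let $h\in H_1(X)$ have degree at most $q$ and non-polar image, with $u(h)=m\geq1$. All fixed points of $f^m$ in the class $h$ are interior and have the same index, so the coefficient of $h$ in $\Lambda(f^m)$ counts them without cancellation. Every term of $\tr(B^m)$ has degree at least $mq$, which proves (2). Taking $m=1$ and using \eqref{eq:trace} proves (3).
\end{proof}

\section{Periodic Floer homology and cancellation}\label{sec:pfh}

The classes $Tx^q\mu^w$ and $Tx^q\mu^{w+n}$ have the same image in $H_1(E)$, and when $n$ is odd their orbits have opposite indices. Such orbits would cancel in $\tau(K)$. We will show that this does not happen when $s\geq2$, and then deduce Theorem~\ref{thm:width-two}.

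\begin{proposition}\label{prop:no-cancel}
Suppose that $s\geq2$, and let $\Gamma\in H_1(E)$ be a non-polar class of degree $q$. Then all closed orbits representing $\Gamma$ have the same index.
\end{proposition}

\subsection{A closed mapping torus}
We borrow a construction from \cite[\S2.1]{bs-spherical}. Let $Y$ be a longitudinal surgery on $K$. The dual knot has a nullhomologous fibered cable $J\subset Y$, with fiber of genus $n-1$, and $J$ has infinitely many L-space surgeries \cite[Lemma~2.4]{bs-spherical}. The $0$-surgery $M=Y_0(J)$ has $b_1(M)=1$ and fibers with closed fiber
\[ \Sigma=P\cup P'. \]
Here $P'$ is another $n$-holed sphere, and the monodromy is $\varphi$ on $P$ and an order-$n$ rotation on $P'$. We write $M=E\cup E'$ accordingly.

\begin{lemma}\label{lem:parity}
For every non-torsion $\mathrm{Spin}^c$ structure $\mathfrak s$, the group $\hf^+(\pm M,\mathfrak s)$ is supported in a single $\Z/2\Z$ grading.
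\end{lemma}

\begin{proof}
Reversing orientation dualizes these groups, so we may use either orientation. The L-space slopes of $J$ form an interval containing the meridian \cite{rr}. After possibly reversing orientation, $Y_m(J)$ is thus an L-space for all $m\gg0$. For such $m$, the integer surgery exact sequence \cite[Theorem~9.19]{osz} has the form
\[ \cdots\to\hf^+(M,\mathfrak s)\to\mathcal T^+\to\mathcal T^+\to\cdots, \]
where the two towers $\mathcal T^+$ are summands of $\hf^+(Y_m(J))$ and $\hf^+(Y)$. The map between them is $U$-equivariant. It is nonzero since $\hf^+(M,\mathfrak s)$ is finite-dimensional, and hence it is surjective. So $\hf^+(M,\mathfrak s)$ injects into a tower, by a map that is homogeneous modulo two.
\end{proof}

We next choose a smooth area-preserving representative $\psi$ of the monodromy of $M$, as in \cite{cotton-clay}. Modify $\varphi$ only in small disks about $N$, $S$, and the punctures, glue in $P'$, and make a small generic perturbation. A point near a puncture stays near the punctures for $q$ steps, and cannot return since $q<n$. A point near $N$ or $S$ stays near it for $q$ steps. So every orbit of $\psi$ of degree at most $q$ is of one of three kinds:
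\begin{itemize}
\item a slight perturbation of a closed orbit of $\varphi$ other than $N$ and $S$, with the same class and index;
\item an orbit in a tubular neighborhood of $N$ or $S$, which has a polar class; or
\item an orbit in $E'$.
\end{itemize}
By the Lefschetz theorem, $\psi$ has a fixed point $N'$ near $N$ and a fixed point $e$ in $P'$.

The periodic Floer homology $\hp(\psi,\Gamma)$ \cite{hutchings,hutchings-sullivan} is the homology of a complex generated by admissible sets of closed orbits with total class $\Gamma$. The differential counts holomorphic currents in $\R\times M$ of ECH index $I=1$. The class $\Gamma$ is monotone because $b_1(M)=1$, and its degree satisfies
\[ q<n-2=g(\Sigma)-1. \]
In this range, the isomorphisms of Lee--Taubes \cite{lee-taubes} and Kutluhan--Lee--Taubes \cite{klt} identify $\hp(\psi,\Gamma)$ with $\hf^+$ of $M$ in a non-torsion $\mathrm{Spin}^c$ structure, up to orientation. They respect relative $\Z/2\Z$ gradings.

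\begin{lemma}\label{lem:generators}
The generators of the complex for $\hp(\psi,\Gamma)$ are the closed orbits of $\varphi$ that represent $\Gamma$ in $H_1(E)$. Each of them has $u=1$.
\end{lemma}

\begin{proof}
The kernel of $H_1(\partial E')\to H_1(E')$ is generated by $\partial P'=\mu^n$, which is also trivial in $H_1(E)$. So $H_1(E)\to H_1(M)$ is injective by Mayer--Vietoris.

Classes on $\partial E'$ have degree divisible by $n$. Hence there is a homomorphism $H_1(M)\to\Z/n\Z$ that vanishes on $H_1(E)$ and equals the degree on $H_1(E')$. Since $q<n$, it follows that no generator contains an orbit in $E'$. Since $\Gamma$ is not polar, every generator contains a non-polar orbit. By Proposition~\ref{prop:orbits}(2), this orbit has $u=1$ and degree $q$, so it is the entire generator.
\end{proof}

\subsection{The index}
Let $\delta$ and $\delta'$ be two generators. For a relative class $Z\in H_2(M,\delta,\delta')$ and a trivialization $t$ of the normal bundle $V$ of the flow along these orbits, the ECH index is
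\[ I(Z)=c_t(Z)+Q_t(Z)+\CZ_t(\delta)-\CZ_t(\delta'). \]
Here $c_t$ is the relative Chern number of $V$, and $Q_t$ is the relative self-intersection number. The ambiguity formula \cite[Proposition~1.6]{hutchings} says that adding a closed fiber $G$ to $Z$ changes the index by
\begin{equation}\label{eq:ambiguity}
\chi(G)+2q.
\end{equation}

\begin{lemma}\label{lem:index}
If $s\geq2$ and $Z$ is represented by a holomorphic current, then $I(Z)\leq0$.
\end{lemma}

\begin{proof}
Choose a class $Z_0\in H_2(E,\delta,\delta')$, and write $Z=Z_0+m[\Sigma]$. Since $\chi(\Sigma)=4-2n$, we have
\begin{equation}\label{eq:index-one}
I(Z)=I(Z_0)-2m(n-q-2).
\end{equation}
The number $I(Z_0)$ depends only on the flow in $E$, so we can compute it in $S^1\times S^2$. We extend the flow across $K$ so that it is transverse both to the spheres and to the annuli of Proposition~\ref{prop:annular}.

Both $\delta$ and $\delta'$ are sections of $A\times S^1\to S^1$, and both wind $q$ times around $A$. They are therefore homotopic through sections. The trace of this homotopy is an embedded cylinder
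\[ C\subset\R\times(A\times S^1), \]
which is a section over $\R\times S^1$. Its normal bundle is $V$, so $Q_t(C)=c_t(C)$ and
\[ I(C)=2c_t(C)+\CZ_t(\delta)-\CZ_t(\delta'). \]
The unstable line field defines a section of the complex square of $V$ along $C$. Its winding numbers at the two ends are $\CZ_t(\delta)$ and $\CZ_t(\delta')$, so $I(C)$ is the signed count of its zeros. The line field is singular only along $K$, where it has one prong and thus index $\frac12$. Hence
\[ I(C)=C\cdot K. \]

Now write $Z_0=[C]+l[S^2]$ in $S^1\times S^2$. Since $Z_0$ misses $K$ we have $C\cdot K=-ln$, and since $C$ misses $N$ we have $Z_0\cdot N=l$. By \eqref{eq:ambiguity},
\begin{equation}\label{eq:index-two}
I(Z_0)=-ln+l(2+2q)=-l(s-2).
\end{equation}

The cylinders over the orbits of $e$ and $N'$ are holomorphic, so positivity of intersections gives
\[ m=Z\cdot e\geq0\qquad\text{and}\qquad l+m=Z\cdot N'\geq0. \]
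Combining these inequalities with \eqref{eq:index-one}, \eqref{eq:index-two}, and $s\geq2$, we get
\[ I(Z)\leq m(s-2)-2m(n-q-2)=-m(n-2)\leq0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:no-cancel}]
By Lemma~\ref{lem:index} the differential vanishes. So $\hp(\psi,\Gamma)$ has a basis consisting of the closed orbits in the class $\Gamma$. Two such orbits have the same $\Z/2\Z$ grading precisely when they have the same fixed point index, and all have the same grading by Lemma~\ref{lem:parity}.
\end{proof}

\begin{remark}
When $s=1$, equation \eqref{eq:index-two} permits a curve of index one, and cancellation does occur. The knots with $b=\rho^5\sigma^a$ have arbitrarily many orbits of degree two as $|a|$ grows, yet they are all L-space knots by work of Gillespie \cite{gillespie}; see \cite[Remark~1.4]{bs-spherical}.
\end{remark}

\subsection{L-space knots of width two}

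\begin{proof}[Proof of Theorem~\ref{thm:width-two}]
Write $b$ as in \eqref{eq:normal}. If $s=1$, then $n$ is odd and $a_1$ is even, which is case (1). So assume $s\geq2$, and recall that $q\geq2$.

The polar classes of degree $q$ are $N^q\mu^{-2i}$ for $0\leq i\leq q$. Thus $N^q\mu^w$ is polar if and only if $w$ is congruent modulo $n$ to one of
\[ s,\ s+2,\ \dots,\ s+2q=n. \]
In particular, the residues $1,\dots,s-1$ and $s+1$ give non-polar classes.

By Proposition~\ref{prop:orbits}, the coefficient in $\tau(K)$ of a non-polar class of degree $q$ is the sum of the indices of the orbits representing it. These indices are all equal by Proposition~\ref{prop:no-cancel}, and their sum is $0$ or $1$ by Proposition~\ref{prop:torsion}. We conclude that
\begin{equation}\label{eq:rule}
\text{each non-polar class of degree $q$ contains at most one orbit, and it has index $+1$.}
\end{equation}

We apply this three times, using Proposition~\ref{prop:orbits}(3). First, $Q_0\geq1$ by \eqref{eq:Q}. If $0<r<s$, this gives an orbit of index $-1$ in the non-polar class $N^q\mu^r$. So $r=0$ or $r=s$. Reflecting the $[0,1]$ factor of $A$ inverts $\sigma$ and fixes $\rho$, so we may assume that $r=s$, meaning that every $a_i$ is positive.

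Second, the class $N^q\mu^{s+1}$ is not polar, so $Q_1\leq1$. But $Q_1$ is the number of indices $i$ with $a_i\geq2$. Since $s+\sum a_i$ is odd, exactly one $a_i$ differs from $1$, and its value $a$ is even. After a cyclic permutation we have
\[ b=\rho^{2q}(\rho\sigma)^s\sigma^{a-1},\qquad Q(\nu)=1+\nu+\dots+\nu^{a-1}. \]

Third, suppose that $a\geq2q+4$. If $s\geq3$, then $j=2q+2$ gives an orbit of index $-1$ in the non-polar class $N^q\mu^{2}$. If $s=2$, then $j=1$ and $j=2q+3$ give two orbits in the non-polar class $N^q\mu^3$. Both contradict \eqref{eq:rule}, so $a\leq2q+2$.
\end{proof}

\begin{corollary}\label{cor:determined}
For a knot in case (2) of Theorem~\ref{thm:width-two}, the nonconstant terms of $\bar\tau(K)$ of lowest degree have degree $q\leq n/2-1$, and there are exactly $a$ of them. In case (1), every nonconstant term has degree at least $(n-1)/2$.
\end{corollary}

\begin{proof}
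This follows from Proposition~\ref{prop:orbits}(1). In case (2), the $a$ consecutive powers of $\mu$ that appear are distinct because $a\leq2q+2\leq n$.
\end{proof}

\section{Lens space surgeries}\label{sec:lens}

We now prove Theorem~\ref{thm:main} and Corollary~\ref{cor:six}. We rely on two known cases of Conjecture~\ref{conj:berge}. A non-hyperbolic knot with a longitudinal lens space surgery is a torus knot or a $(2,\pm1)$-cable of one, and is doubly primitive \cite[Theorem~1.18]{bbl}. A knot with irreducible exterior, tunnel number one, and a lens space surgery is doubly primitive \cite{lmp}.

\subsection{Comparison with simple knots}
Each homology class in a lens space contains a \emph{simple knot}, which is the union of two arcs, one in a meridian disk of each Heegaard solid torus. In particular, simple knots have tunnel number at most one. The following comparison is standard, and goes back to Rasmussen \cite{rasmussen}.

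\begin{lemma}\label{lem:simple}
Suppose that $K$ has order $n\geq2$ and a longitudinal surgery to a lens space $L$. Then the simple knot homologous to the dual of $K$ is dual to a knot $K'\subset S^1\times S^2$ of order $n$. There is an isomorphism between the first homology groups of their exteriors that takes the meridian of $K$ to that of $K'$, and $\tau(K)$ to $\tau(K')$.
\end{lemma}

\begin{proof}
Let $K^*\subset L$ be the dual knot. The map $\gamma\mapsto([\gamma],\lk(\gamma,K^*))$ embeds $H_1(E)$ in $H_1(L)\oplus\Q$. Its image is determined by $[K^*]$ and the linking form, and it sends $\mu$ to $([K^*]^{\pm1},0)$. This identifies $H_1(E)$ with the first homology of the exterior of the simple knot, and it takes $\mu$ to a longitude $\mu'$.

Both knots are Floer simple, the former by \cite{ni-vafaee,rr}. For a Floer simple knot in $L$, the Alexander grading of the generator in each $\mathrm{Spin}^c$ structure is half the difference of two $d$-invariants of $L$, which depend only on that structure and the homology class of the knot \cite{ni-wu}. So the two knots have the same knot Floer homology under our identification, and hence the same torsion.

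Knot Floer homology detects the Thurston norm and fiberedness of the exterior; see \cite{ni-wu}. The simple knot is therefore fibered, with a fiber of Euler characteristic $2-n$ bounded by $n$ copies of $\mu'$. This fiber is planar, so filling along $\mu'$ gives $S^1\times S^2$.
\end{proof}

\subsection{Width two}

\begin{proposition}\label{prop:tunnel}
A hyperbolic knot $K\subset S^1\times S^2$ of width two with a longitudinal lens space surgery has tunnel number one.
\end{proposition}

\begin{proof}
Suppose first that $K$ is in case (1) of Theorem~\ref{thm:width-two}. We argue as Morimoto--Sakuma--Yokota \cite{msy} do for twisted torus knots in $S^3$. The knot $K_{\rho^n}$ lies on a Heegaard torus, and the arc $\gamma=e_0$ spans the complementary annulus. The exterior of $K_{\rho^n}\cup\gamma$ is two solid tori glued along a disk, hence a handlebody. Inserting $\sigma^a$ next to $\gamma$ does not change a regular neighborhood of this graph, so $\gamma$ is also an unknotting tunnel for $K$.

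Now suppose that $K$ is in case (2), with parameters $q$ and $a$. Let $K'$ be the knot from Lemma~\ref{lem:simple}. It has the same order, width, and reduced torsion as $K$. By Corollary~\ref{cor:determined}, $\bar\tau(K')$ has a nonconstant term of degree $q\leq n/2-1$.

If $K'$ were not hyperbolic, it would be a torus knot or a $2$-cable of one. Its monodromy would then have a representative whose only periodic points of period less than $n/2$ are the two poles of a rotation. By \eqref{eq:zeta}, $\bar\tau(K')$ would have no nonconstant terms of degree less than $n/2$, a contradiction.

So $K'$ is hyperbolic, and Theorem~\ref{thm:width-two} applies to it. Corollary~\ref{cor:determined} shows that $K'$ is in case (2), with the same $q$ and $a$. Thus $K$ is equivalent to $K'$, whose exterior is that of a simple knot.
\end{proof}

\subsection{Order six}

\begin{lemma}\label{lem:six}
Suppose that $K$ has order six and a longitudinal lens space surgery. Then either $K$ has width one, or it has width two and $\bar\tau(K)$ has no terms of degree two.
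\end{lemma}

\begin{proof}
By Lemma~\ref{lem:simple} we may assume that the dual knot is simple, in a lens space of order $36$. Its group then has a presentation $\langle y,m\mid R\rangle$, where $m$ is the meridian of the dual knot \cite[\S3]{rasmussen}. The cyclic word $R$ is obtained from $y^{36}$ by inserting $m$ into the gaps numbered
\[ 0,\ v,\ 2v,\ \dots,\ (\kappa-1)v \pmod{36}, \]
for some $0<\kappa<36$ and some $v$ coprime to $36$. Up to a unit, $(1-m^{-1})\tau(K)$ is the Fox derivative $\partial R/\partial y$, which is the sum of the prefixes of $R$ preceding the letters $y$.

We have $\deg m=\pm6$, and $\deg$ is surjective, so $\kappa$ is $6$ or $30$. In the latter case, passing to the generators $my$ and $m^{-1}$ replaces $\kappa$ by $6$. Replacing $v$ by $-v$ does not change the cyclic word. Inverting both generators if necessary, we may therefore assume that
\[ \kappa=6,\qquad \deg y=1,\qquad \deg m=-6,\qquad v\in\{1,5,7,11,13,17\}. \]
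The class $g=y^6m$ generates the torsion subgroup of $H_1(E)$.

Let $i_0<\dots<i_5$ be the gaps containing $m$. They cut $R$ into six runs of the letter $y$. Up to an overall unit, the $j$th run contributes the terms $y^dg^j$ for consecutive values of $d$ starting at $h_j=i_j-6j$. These numbers are as follows.
\[
\begin{array}{c|l|l}
v & i_0,\dots,i_5 & h_0,\dots,h_5\\ \hline
1 & 0,1,2,3,4,5 & 0,-5,-10,-15,-20,-25\\
5 & 0,5,10,15,20,25 & 0,-1,-2,-3,-4,-5\\
7 & 0,7,14,21,28,35 & 0,1,2,3,4,5\\
11 & 0,8,11,19,22,33 & 0,2,-1,1,-2,3\\
13 & 0,3,13,16,26,29 & 0,-3,1,-2,2,-1\\
17 & 0,13,15,17,32,34 & 0,7,3,-1,8,4
\end{array}
\]
By Proposition~\ref{prop:torsion}, the three lowest degrees must contain one, two, and three terms. This excludes $v=1$ and $v=17$. In the other rows, it shows that the terms in those degrees come from the one, two, and three runs that start lowest.

For $v=5$ and $v=7$ the two lowest runs are adjacent. So $N/S=g^{\pm1}$ has order six, and the width is one. For $v=11$ and $v=13$ the three lowest runs are $j=4,2,0$ and $j=1,3,5$, respectively. So $N/S=g^{\pm2}$ has order three, and the width is two. Moreover, the degree-two part of $\tau(K)$ is then $N^2+NS+S^2$, so that of $\bar\tau(K)$ vanishes.
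\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $K$ is hyperbolic. If its order is at most six, then its width is at most two, by the bound $k\leq n/2$ and Lemma~\ref{lem:six}. So in either case $K$ has width exactly two, by Theorem~\ref{thm:annular}. Proposition~\ref{prop:tunnel} says that $K$ has tunnel number one, and it is therefore doubly primitive by \cite{lmp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:six}]
A hyperbolic knot of order six with a longitudinal lens space surgery would have width two, as above. Since its order is even, it would be in case (2) of Theorem~\ref{thm:width-two}, with $q=s=2$. Its reduced torsion would then have a term of degree two by Corollary~\ref{cor:determined}, contradicting Lemma~\ref{lem:six}.

For the second statement, a longitudinal surgery on a knot of order $n\geq1$ has first homology of order $n^2$. So the dual knot in $S^1\times S^2$ has order at most six, and it is doubly primitive by Theorem~\ref{thm:main}. The surgery duals of doubly primitive knots are simple \cite[Theorem~1.6]{bbl}.
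\end{proof}

\end{document}
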